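# A short proof of the Steiner–Kirkman–McFarland theorem on equiangular tight frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jasper, Mixon and Fickus proved that the Steiner equiangular tight frame of a resolvable design is unitarily equivalent to a constant-amplitude "Kirkman" frame, and that every McFarland harmonic frame is a Kirkman frame. We give a short, self-contained proof of both statements, including their explicit formulas. All three frames are instances of one product formula, and the McFarland case is obtained by inserting the character table of a quotient group. The argument extends to every finite translation plane.

## 1. The theorem

The columns of a nonzero matrix form an *equiangular tight frame* (ETF) if:

- the rows are orthogonal and have equal norms;
- the columns have norm 1;
- all inner products of distinct columns have the same modulus.

A vector or matrix is *unimodular* if all its entries have modulus 1. We write $[P]$ for 1 if the statement $P$ holds and for 0 otherwise.

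Let $\mathcal R=\{0,\dots,R-1\}$. A *unimodular regular simplex* is a list of unimodular vectors $f_0,\dots,f_R\in\mathbb C^{\mathcal R}$ that form an ETF after normalization. Explicitly,

$$
\sum_{u=0}^R f_u(r)\overline{f_u(r')}=(R+1)[r=r'],
\qquad
|\langle f_u,f_{u'}\rangle|=1\quad(u\ne u').
\tag{1}
$$

The second condition implies the first (see the appendix), so it may also be used alone as the definition.

A *resolvable $(2,K,V)$-Steiner system* on a $V$-element set $\mathcal V$ is a family of $K$-element blocks $b_{r,s}$, with $r\in\mathcal R$ and $s\in\mathcal S$, such that:

- any two distinct points lie in exactly one block;
- for each $r$, the blocks $\{b_{r,s}\}_{s\in\mathcal S}$ partition $\mathcal V$.

Put $S=|\mathcal S|$ and $B=RS$. Let $s(r,v)$ be the unique $s$ with $v\in b_{r,s}$.

The main result of [1] has two parts.

**Theorem A** ([1, Theorem 1]). *Take a resolvable Steiner system, a unimodular regular simplex $\{f_u\}_{u=0}^R$ in $\mathbb C^{\mathcal R}$, and a unimodular orthogonal basis $\{h_s\}_{s\in\mathcal S}$ of $\mathbb C^{\mathcal S}$. For $0\le u\le R$ and $v\in\mathcal V$, define*

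$$
\varphi_{u,v}(r,s)=R^{-1/2}f_u(r)\,[v\in b_{r,s}],
\qquad
\psi_{u,v}(r,s)=B^{-1/2}f_u(r)\,h_{s(r,v)}(s).
$$

*Then the Steiner frame $\{\varphi_{u,v}\}$ and the Kirkman frame $\{\psi_{u,v}\}$ are ETFs for $\mathbb C^{\mathcal R\times\mathcal S}$, and one unitary operator maps every $\varphi_{u,v}$ to $\psi_{u,v}$.*

For the second part, let $q$ be a power of a prime $p$ and let $j\ge1$. Let $\gamma$ be a primitive element of $E=\mathbb F_{q^{j+1}}$, and let $T:E\to\mathbb F_q$ be the trace. Put

$$
R=\frac{q^{j+1}-1}{q-1},\qquad
\mathcal S=\ker T,\qquad
e(x)=\exp\!\Big(\frac{2\pi i}{p}\operatorname{tr}_{E/\mathbb F_p}(x)\Big).
$$

Let $\mathcal G=\{g_0,\dots,g_R\}$ be any abelian group of order $R+1$, with characters $\chi_0,\dots,\chi_R$. McFarland's set [7] is

$$
\mathcal D=\{(g_r,\gamma^rs):r\in\mathcal R,\ s\in\mathcal S\}\subseteq\mathcal G\times E .
$$

Its *harmonic frame* consists of the characters of $\mathcal G\times E$, restricted to $\mathcal D$ and normalized:

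$$
\eta_{u,v}(r,s)=|\mathcal D|^{-1/2}\chi_u(g_r)\,e(v\gamma^rs),
\qquad 0\le u\le R,\quad v\in E.
$$

**Theorem B** ([1, Theorem 2]). *Choose any $\delta\in E$ with $T(\delta)=1$, and set*

$$
b_{r,s}=\{s\gamma^{-r}\delta^{-1}+t\gamma^{-r}:t\in\mathbb F_q\},\qquad
f_u(r)=\chi_u(g_r),\qquad
h_{s'}(s)=e(s's\delta^{-1}).
$$

*The blocks are the affine $\mathbb F_q$-lines of $E$ and form a resolvable $(2,q,q^{j+1})$-Steiner system. These data satisfy the hypotheses of Theorem A, and the resulting Kirkman frame is exactly the harmonic frame: $\psi_{u,v}=\eta_{u,v}$.*

## 2. Earlier proofs and what is new

**Earlier proofs of Theorem A.** The proof in [1] computes the Gram matrix of the Steiner frame. It obtains tightness from the equality case of the Welch bound and identities among the design parameters. It then computes the Gram matrix of the Kirkman frame and compares the two.

The shortest earlier route I know has two stages. The first is the direct row-and-column proof for general Steiner frames by Fickus, Mixon and Tremain [2, Theorem 1], whose construction goes back to Goethals and Seidel [6]. The second is multiplication by a block-diagonal Hadamard matrix, as in [1, Figure 2] and [3, Section 3.1]. The paper [3] also gives a tensor formula for Steiner frames, using an auxiliary permutation matrix of order $VR$.

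**Earlier proof of Theorem B.** The only proof I know is in [1, Section IV]. The later papers [4, 5] give criteria for a harmonic ETF to be a union of regular simplices, and these apply to McFarland frames. As those papers note, that property is weaker than being equivalent to a Steiner frame.

**What is new.** The contribution is the proof, which makes two changes.

1. We use resolvability from the start. Each row is then a function of $u$ times a function of $v$, so its inner products factor. One verification covers the sparse and constant-amplitude frames together. It needs no Welch bound, parameter identities, auxiliary permutation matrix, or completion of the simplex to a Hadamard matrix.

2. We recognize the matrix $(h_{s'}(s))$ of Theorem B as **the character table of the additive group $E/\mathbb F_q$**. This removes the calculations that make up the earlier proof:

| Step in [1, Section IV] | Replacement |
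|---|---|
| Solve $v\gamma^r\delta=s(r,v)+t(r,v)\delta$ and expand traces to match the entries | A character of a quotient is constant on cosets |
| Split a character sum over $E$ to prove that the $h_{s'}$ are orthogonal | They are the columns of a character table |
| Verify the Steiner property in the coordinates $(r,s,t)$ | The blocks are the cosets of the one-dimensional subspaces |

The saving is uneven. Theorem A already had a short proof through [2, 3]. Ours uses the same orthogonality facts and the same unitary operator, so the gain there is modest. The main simplification is in Theorem B.

We use no result from [1]–[8], and we do not assume that $\mathcal D$ is a difference set.

## 3. Proof of Theorem A

**Lemma.** *Take a resolvable Steiner system, a unimodular regular simplex $\{f_u\}$, and any unitary $\mathcal S\times\mathcal S$ matrices $H_r$ for $r\in\mathcal R$. Then the columns of the matrix*

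$$
X\big((r,s),(u,v)\big)=R^{-1/2}f_u(r)\,H_r\big(s,s(r,v)\big)
\tag{2}
$$

*form an ETF.*

*Proof.* The inner product of rows $(r,s)$ and $(r',s')$ is

$$
\frac1R\Big(\sum_u f_u(r)\overline{f_u(r')}\Big)
\Big(\sum_v H_r\big(s,s(r,v)\big)\,\overline{H_{r'}\big(s',s(r',v)\big)}\Big).
$$

The first sum is $(R+1)[r=r']$ by (1). When $r=r'$, the second is $K[s=s']$, because $s(r,v)$ takes each value $K$ times. So the rows are orthogonal and have equal norms.

Since the columns of $H_r$ are orthonormal, the inner product of columns $(u,v)$ and $(u',v')$ is

$$
\frac1R\sum_{r:\ s(r,v)=s(r,v')}f_u(r)\overline{f_{u'}(r)} .
$$

If $v\ne v'$, the sum has exactly one term, since exactly one block contains both points. If $v=v'$, the sum is $\langle f_u,f_{u'}\rangle$. Thus the columns have norm 1, and distinct columns have inner product of modulus $1/R$. ∎

Taking every $H_r=I$ in (2) gives the Steiner frame. Taking every $H_r$ to be the unitary matrix $H(s,s')=S^{-1/2}h_{s'}(s)$ gives the Kirkman frame. The unitary matrix $\operatorname{diag}(H,\dots,H)$ maps the first to the second, because $H$ maps each standard basis vector to the corresponding column of $H$. This proves Theorem A. ∎

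## 4. Proof of Theorem B

We use only the following textbook facts [9, Chapters 2 and 5].

- The character table of a finite abelian group is square and unimodular, with orthogonal rows and orthogonal columns.
- The maps $x\mapsto e(xy)$, for $y\in E$, are the distinct characters of $(E,+)$.
- $T$ is $\mathbb F_q$-linear and onto, and $\operatorname{tr}_{E/\mathbb F_p}=\operatorname{tr}_{\mathbb F_q/\mathbb F_p}\circ T$. Hence $\mathcal S$ is an $\mathbb F_q$-hyperplane of size $q^j$ on which $e=1$.

**The simplex.** The matrix $(f_u(r))$ is the character table of $\mathcal G$ with the row of $g_R$ deleted. The remaining rows are still orthogonal. The inner product of two distinct columns, formerly 0, has lost one term of modulus 1. So (1) holds.

**The design.** Since $E=\mathcal S\oplus\mathbb F_q\delta$, the cosets

$$
C_{s'}=s'\delta^{-1}+\mathbb F_q\qquad(s'\in\mathcal S)
$$

list the elements of $E/\mathbb F_q$ once each. Hence, for fixed $r$, the blocks $b_{r,s'}=\gamma^{-r}C_{s'}$ are the cosets of $\gamma^{-r}\mathbb F_q$, and they partition $E$.

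Every one-dimensional subspace equals $\gamma^{-r}\mathbb F_q$ for exactly one $r\in\mathcal R$, because $\gamma$ generates the group $E^\times/\mathbb F_q^\times$ of order $R$. So the blocks are the affine lines. Distinct points $v,v'$ lie on exactly one of them, namely $v+(v'-v)\mathbb F_q$.

**The basis.** For $s\in\mathcal S$, the character $x\mapsto e(xs)$ is trivial on $\mathbb F_q$, since $\mathbb F_qs\subseteq\mathcal S$. This gives $q^j$ distinct characters of the group $E/\mathbb F_q$, which has order $q^j$. The value of the $s$-th character on $C_{s'}$ is, by definition, $h_{s'}(s)$. Thus the $h_{s'}$ are the columns of the character table of $E/\mathbb F_q$, and they form a unimodular orthogonal basis.

**The frames.** By definition of $s(r,v)$, we have $\gamma^rv\in C_{s(r,v)}$. Therefore $e(v\gamma^rs)=h_{s(r,v)}(s)$. Since $|\mathcal D|=RS=B$, this says that $\eta_{u,v}=\psi_{u,v}$. ∎

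## 5. An extension without fields

Once the basis is seen as a character table, the trace and the elements $\gamma$ and $\delta$ serve only as labels. Dropping them gives a more general statement.

**Proposition.** *Let $\mathcal V$ be a finite abelian group. Let $L_0,\dots,L_{R-1}$ be subgroups of a common order $K\ge2$ such that each nonzero element lies in exactly one of them. Let $L_r^\perp\subseteq\widehat{\mathcal V}$ be the group of characters trivial on $L_r$, and let $\mathcal G=\{g_0,\dots,g_R\}$ be an abelian group of order $R+1$. Then the harmonic frame of*

$$
\mathcal D=\bigcup_{r=0}^{R-1}\{g_r\}\times L_r^\perp\ \subseteq\ \mathcal G\times\widehat{\mathcal V}
$$

*is an ETF. It is unitarily equivalent to a Steiner frame whose blocks are the cosets of the subgroups $L_r$.*

*Proof.* Distinct points $v,v'$ share a coset of $L_r$ exactly when $v-v'\in L_r$. So the cosets form a resolvable Steiner system.

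The harmonic frame has entries $|\mathcal D|^{-1/2}\chi_u(g_r)\lambda(v)$, where $\lambda\in L_r^\perp$. Label both $L_r^\perp$ and $\mathcal V/L_r$ by a set $\mathcal S$ of size $|\mathcal V|/K$. These entries are then (2), with $f_u(r)=\chi_u(g_r)$ and with $H_r$ the normalized character table of $\mathcal V/L_r$. By the Lemma they form an ETF, and it is the image of the Steiner frame under $\operatorname{diag}(H_0,\dots,H_{R-1})$. ∎

When $|\mathcal V|=K^2$, these designs are the finite translation planes, including the non-Desarguesian ones, which Theorem B does not cover. I do not claim that the corresponding difference sets are new. The duality used here is familiar from character-sum treatments of McFarland's construction, such as [8].

## Appendix: the simplex conditions and the Grey–Rankin bound

For completeness we also prove the remaining theorem of [1]. This is the usual trace argument for the Welch bound, which [1] also uses, and no novelty is claimed for it.

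Let $Y$ be a unimodular $M\times N$ matrix with columns $y_n$. Since $\operatorname{Tr}(YY^*)=MN$ and $\|YY^*\|_F=\|Y^*Y\|_F$, we have

$$
\|YY^*-NI\|_F^2=\sum_{n\ne n'}|\langle y_n,y_{n'}\rangle|^2-MN(N-M).
\tag{3}
$$

For $M=R$ and $N=R+1$, the second condition in (1) makes the right side zero. This gives the first condition in (1).

**Theorem C** ([1, Theorem 3]). *Suppose a binary code of length $M$ consists of $2N\ge4$ distinct words, namely $c_1,\dots,c_N$ and their complements. Let $\Delta$ be its minimum distance, and put $a=M-2\Delta$. If $a^2<M$, then*

$$
2N\le\frac{8\Delta(M-\Delta)}{M-a^2}.
$$

*The vectors $M^{-1/2}(-1)^{c_n}$ form an ETF if and only if $a^2<M$ and equality holds.*

*Proof.* Put $y_n=(-1)^{c_n}$. Sign vectors at Hamming distance $d$ have inner product $M-2d$, and complementing a word negates its sign vector. Hence $a=\max_{n\ne n'}|\langle y_n,y_{n'}\rangle|$ and $0\le a<M$. By (3),

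$$
\|YY^*-NI\|_F^2+\sum_{n\ne n'}\big(a^2-|\langle y_n,y_{n'}\rangle|^2\big)
=N\big((M^2-a^2)-N(M-a^2)\big).
$$

The left side is nonnegative, and it vanishes exactly when the normalized vectors form an ETF. So $N(M-a^2)\le M^2-a^2=4\Delta(M-\Delta)$, with equality exactly for an ETF. Equality forces $a^2<M$, because $M^2-a^2>0$. ∎
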